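\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The vanishing discount limit for monotone mean field games with degenerate and common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study infinite horizon mean field games on the torus as the discount rate tends to zero. The coupling is monotone and need not derive from a potential. The individual and common noises may degenerate arbitrarily or be absent. We prove that the whole family of equilibria converges when the coupling is strictly monotone. For any monotone coupling, the value functions converge modulo constants for a generic initial measure. If the Lagrangian is $C^1$ in the velocity, they do so for every initial measure of full support. Two smooth examples show that neither the normalization nor the support condition can be removed.
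\end{abstract}

\section{Introduction}
This paper concerns a game theoretic version of the classical value function
\begin{equation}\label{classical}
u^\delta(x)=\inf\left\{\int_0^\infty e^{-\delta t}L(\gamma(t),\dot\gamma(t))\,dt:\ \gamma(0)=x\right\},\qquad x\in\T^d .
\end{equation}
Under standard hypotheses, there is a constant $\lambda$ for which the family $u^\delta-\lambda/\delta$ is precompact as $\delta\to0$. Its limit points solve a Hamilton-Jacobi equation that may have many solutions, even modulo constants. The \emph{vanishing discount problem} asks whether the whole family converges. Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} proved that it does. Cardaliaguet and Porretta \cite{CP} asked the same question for monotone mean field games and answered it when each player is driven by a nondegenerate Brownian motion. Our aim is to answer it without any nondegeneracy.

Let $\cP$ be the space of Borel probability measures on $\T^d=\R^d/\mathbb{Z}^d$ with the Wasserstein metric $W_1$, and write $\la f,\mu\ra=\int f\,d\mu$. We work on the canonical space of three independent objects: a uniform random variable $U$, an individual Brownian motion $\beta$, and a common Brownian motion $B$. Let $\delta\in(0,1]$ and $p\in(1,\infty)$. A \emph{strategy} $(\xi,\alpha)$ consists of an initial position $\xi=\xi(U)$ and a progressively measurable control $\alpha$ with $\E\int_0^\infty e^{-\delta t}|\alpha_t|^pdt<\infty$. Its trajectory solves
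$$
dX_t=\alpha_t\,dt+\sigma(X_t)\,d\beta_t+\sigma_0(X_t)\,dB_t,\qquad X_0=\xi .
$$

A \emph{flow} is an almost surely continuous $\cP$-valued process $m$ that is progressively measurable for the filtration of $B$. In particular, $m_0$ is deterministic. The flow of a strategy is $t\mapsto e(t)_\#\eta$, where $\eta$ is the conditional law of the path $X$ given $B$ and $e(t)$ is evaluation at time $t$. A player who faces a flow $m$ has cost and value
\begin{equation}\label{value}
J_m(\xi,\alpha):=\E\int_0^\infty e^{-\delta t}\big(L(X_t,\alpha_t)+F(X_t,m_t)\big)dt,\qquad V_m(x):=\inf_\alpha J_m(x,\alpha).
\end{equation}

The following assumptions hold throughout. The matrices $\sigma$ and $\sigma_0$ are Lipschitz on $\T^d$, and either may vanish. The Lagrangian satisfies
\begin{equation}\label{Lhyp}
\begin{cases}
L(x,v)\ge |v|^p/C-C,\\
|L(x,v)-L(x,v')|\le C(1+|v|+|v'|)^{p-1}|v-v'|,\\
|L(x,v)-L(x',v)|\le C(1+|v|^\kappa)|x-x'|
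\end{cases}
\end{equation}
with $0\le\kappa<p$. We also allow $\kappa=p$ if $\sigma$ and $\sigma_0$ are constant. The coupling $F$ is continuous on $\T^d\times\cP$, Lipschitz in $x$ uniformly in the measure, and monotone in the sense of Lasry and Lions \cite{LL}:
\begin{equation}\label{mono}
\la F(\cdot,\mu)-F(\cdot,\mu'),\mu-\mu'\ra\ge0,\qquad \mu,\mu'\in\cP .
\end{equation}
It is \emph{strictly} monotone if equality holds only when $\mu=\mu'$.

\begin{defn}\label{eqdef}
A flow $m$ is a \emph{$\delta$-equilibrium} if there are strategies $(\xi_n,\alpha_n)$, with flows $m^n$, such that
$$
J_m(\xi_n,\alpha_n)\to\la V_m,m_0\ra\qquad\text{and}\qquad \E\sup_{t\le T}W_1(m^n_t,m_t)\to0\quad\text{for all }T>0 .
$$
\end{defn}

A constant sequence gives the usual notion, in which $m$ is the flow of a strategy that is optimal against $m$. Allowing sequences spares us relaxed controls. We show in the appendix that there is a $\delta$-equilibrium starting from every $\mu\in\cP$. When $\sigma_0=0$, equilibria correspond formally to solutions of
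$$
\begin{cases}
-\partial_tu+\delta u-\frac12\sigma\sigma^T:\nabla^2u+H(x,\nabla u)=F(x,m_t),\\
\ \ \partial_tm-\frac12\nabla^2:(\sigma\sigma^Tm)-\nabla\cdot(m\nabla_pH(x,\nabla u))=0
\end{cases}
$$
on $\T^d\times(0,\infty)$ with $u$ bounded, where $H(x,\cdot)$ is the Legendre transform of $v\mapsto L(x,-v)$. For games with common noise we refer to \cite{CDL}. Our main result is as follows.

\begin{thm}\label{mainThm}
Let $\mu\in\cP$. For each $\delta\in(0,1]$, let $m^\delta$ be any $\delta$-equilibrium with $m^\delta_0=\mu$, and set $u^\delta:=V_{m^\delta}$. The following hold as $\delta\to0$.

(i) If $F$ is strictly monotone, there is a $\cP$-valued process $m$ such that
$$
\E\int_0^TW_1(m^\delta_t,m_t)\,dt\to0\qquad\text{for all }T>0 .
$$

(ii) If $\nabla_vL$ exists and is continuous, then $u^\delta(x)-u^\delta(y)$ converges uniformly for $x,y$ in any connected open subset of $\operatorname{supp}\mu$. In particular, $u^\delta-u^\delta(0)$ converges uniformly on $\T^d$ whenever $\mu$ has full support.

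(iii) Without either additional hypothesis, $u^\delta-u^\delta(0)$ converges uniformly on $\T^d$ for all $\mu$ in a residual subset of $\cP$.

None of these limits depends on the choice of equilibria.
\end{thm}

All three assertions follow from one inequality between \emph{different} discount rates. When $\delta=\delta'$, it holds with $\eps=0$ and expresses the familiar monotonicity of the master field.

\begin{thm}\label{crossThm}
For each $\eps>0$ there is $\delta_0>0$ with the following property. Let $\delta,\delta'<\delta_0$. Let $m$ be a $\delta$-equilibrium and $m'$ a $\delta'$-equilibrium, with respective value functions $V$ and $V'$. Then
$$
\la V-V',m_0-m_0'\ra\ge-\eps .
$$
\end{thm}

In the nondegenerate case, \cite{CP} obtains the convergence of $u^\delta-\lambda/\delta$ itself, for every $\mu$. Both features are lost when the noise degenerates.

\begin{prop}\label{sharp}
There are noiseless games with $L$ quadratic in $v$, and with $L$, $F$ and the density of $\mu$ smooth, that behave as follows.

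(i) In the first, $F$ derives from a convex potential, $\mu$ is Lebesgue measure, $\delta u^\delta\to0$ and $u^\delta\to+\infty$. Thus $u^\delta-\lambda/\delta$ is unbounded for every $\lambda$.

(ii) In the second, $\mu$ does not have full support and $u^\delta-u^\delta(0)$ does not converge.
\end{prop}

Hynd and Kim \cite{HK} minimize a discounted action over curves in the Wasserstein space and represent each curve as $e(t)_\#\eta$ for a measure $\eta$ on infinite paths. For a potential that is linear in the measure, they deduce that the value function is the integral of a classical one. Freezing the flow in \eqref{value} produces such a potential, now random and time dependent. An analogous formula, together with dynamic programming, lets us use an equilibrium for one discount rate as a competitor for any other rate. No regularity of the measures is needed.

The resulting inequality \eqref{pair} has two error terms, with weights $\delta$ and $\delta'$. When the rates are far apart, it gives information on only one of them. We therefore run equilibria with many widely separated rates at once, and recover both pieces of information from Hilbert's inequality. This step is a finite form of Grothendieck's double limit criterion \cite{Gro}. The device of minimizing the Lasry-Lions pairing over pairs of states comes from the uniqueness theory of monotone master equations; see \cite{Ber}.

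For a single equation, the theorem of \cite{DFIZ} was extended to degenerate second order problems in \cite{MT,IMT}, and it fails for nonconvex Hamiltonians \cite{Zil}. The positive results use the comparison principle, which mean field games lack. The results for games in \cite{CP,CiP} use uniform ellipticity to obtain exponential convergence to a unique stationary state. The long time analysis with common noise in \cite{CMY} also assumes nondegenerate individual noise, while \cite{CiM} relies on displacement monotonicity. For first order games, time averages are treated in \cite{Car}, and a stationary selection problem with local coupling in \cite{GMT,Ter}. Potential games can be approached through a Hamilton-Jacobi equation on $\cP$ \cite{CM,BZ}. To our knowledge, Theorem \ref{mainThm} is new already when $\sigma=\sigma_0=0$ and $L=|v|^2/2$.

The theorem also covers games that have no long horizon limit. For instance, take $d=1$, $F=0$, no noise, and $L=|v-1|+|v-1|^2$. For a $1$-Lipschitz terminal cost $G$, the value with horizon $T$ is $G(x+T)$, which is periodic in $T$. On the other hand, our argument gives neither a rate nor a formula for the limit, and we do not treat local couplings.

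Section \ref{PropSec} establishes dynamic programming and a Lipschitz bound that is uniform in $\delta$. Section \ref{PairSec} compares equilibria with different discount rates. Theorems \ref{crossThm} and \ref{mainThm} are proved in section \ref{LimitSec}, and Proposition \ref{sharp} in section \ref{ExSec}.

\section{Basic properties}\label{PropSec}
In this section the flow is frozen, so we are dealing with a control problem. Adding constants to $L$ and $F$ changes $V_m$ by a constant and does not change the equilibria. We may therefore assume $L\ge|v|^p/C$ and $F\ge0$. The zero control then gives
$$
0\le V_m\le b/\delta,\qquad b:=\max L(\cdot,0)+\max F .
$$
Constants denoted by $C$ never depend on $\delta$ or on the flow.

For $s\ge0$ and paths $\omega,\omega'$ of $B$, let $\omega\oplus_s\omega'$ be the path that agrees with $\omega$ up to time $s$ and then has the increments of $\omega'$. Set
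$$
m^{s,\omega}_t(\omega'):=m_{s+t}(\omega\oplus_s\omega'),\qquad u_s:=V_{m^{s,B}} .
$$
Thus $u_s$ is the value at time $s$, and $u_0=V_m$. Note that \eqref{value} makes sense for any progressively measurable $m$. The \emph{loss} of a strategy up to time $t$ is
$$
\phi(t):=\E\left[\int_0^te^{-\delta s}\big(L(X_s,\alpha_s)+F(X_s,m_s)\big)ds+e^{-\delta t}u_t(X_t)-u_0(X_0)\right].
$$
The next lemma parallels the dynamic programming principle and the formula for simple potentials in \cite{HK}.

\begin{lem}\label{DPP}
The loss is nondecreasing, and $0\le\phi(t)\le J_m(\xi,\alpha)-\E u_0(\xi)$. Moreover,
\begin{equation}\label{linear}
\inf\{J_m(\xi,\alpha):\ \xi\text{ has law }\mu\}=\la V_m,\mu\ra .
\end{equation}
\end{lem}

\begin{proof}
For a deterministic starting point we may freeze $U$, so controls that depend only on $(\beta,B)$ suffice. They form a separable subspace of $L^p(e^{-\delta t}dt\otimes\mathbb P)$. On this space $J_m(x,\cdot)$ is continuous, by stability of the state equation and Vitali's theorem. Hence there is a sequence $\alpha^i$, independent of $x$ and $m$, with $V_m(x)=\inf_iJ_m(x,\alpha^i)$. In particular, $u_t(x)$ is jointly measurable in $(t,x,\omega)$.

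Freezing $(U,\beta,B)$ up to time $s$ turns the remainder of any control into a control for the flow $m^{s,B}$, started at $X_s$. So the cost incurred after time $s$ is at least $\E e^{-\delta s}u_s(X_s)$. This proves the upper bound on $\phi$.

Conversely, given $\eps>0$, we may switch at time $t$ to the first $\alpha^i$ that is $\eps$-optimal for $u_t(X_t)$, driven by the increments of the noises after $t$. The cost incurred after time $t$ is then at most $\E e^{-\delta t}u_t(X_t)+\eps$. The new control is admissible because $L$ is coercive. Applying the preceding lower bound to it at a time $s\le t$ gives $\phi(s)\le\phi(t)+\eps$. Since $\phi(0)=0$, the first assertion follows. The two bounds at time $0$ give \eqref{linear}.
\end{proof}

In \cite{HK}, a modulus of continuity of order $1/\delta$ is obtained by translating paths. To get a bound that is uniform in $\delta$, we let the translation die out in finite time. Couplings of this type are standard; compare \cite{Wang}.

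\begin{lem}\label{steer}
Let $X$ be the trajectory of $(x,\alpha)$. Let $0<\tau\le1$ and $|h|\le\sqrt d\,\tau$, and set $Q:=\tau^{-1}\E\int_0^\tau|\alpha_t|^pdt$. There is a strategy $(x+h,\alpha^h)$, with trajectory $X^h$, such that $(X^h,\alpha^h)=(X,\alpha)$ after time $\tau$ and, for every flow $m$,
$$
\E\int_0^\tau\Big(\big|L(X^h_t,\alpha^h_t)-L(X_t,\alpha_t-h/\tau)\big|+\big|F(X^h_t,m_t)-F(X_t,m_t)\big|\Big)dt\le C\sqrt\tau\,|h|(1+Q).
$$
\end{lem}

\begin{proof}
Write $\Sigma=(\sigma,\sigma_0)$, $\Xi=(\beta,B)$ and $\ell(t)=1-t/\tau$. On $[0,\tau)$, solve
$$
dD_t=\frac{\Sigma(X_t+\ell(t)D_t)-\Sigma(X_t)}{\ell(t)}\,d\Xi_t,\qquad D_0=h .
$$
The coefficient is uniformly Lipschitz in $D$ and vanishes at $D=0$. The Burkholder-Davis-Gundy and Gronwall inequalities give
$$
\Big\|\sup_{t<\tau}|D_t-h|\Big\|_{L^r}\le C_r\sqrt\tau\,|h|,\qquad 1\le r<\infty .
$$
If $\Sigma$ is constant, then $D\equiv h$. On $[0,\tau)$, the control $\alpha^h:=\alpha-D/\tau$ has trajectory $X^h=X+\ell D$, which reaches $X$ at time $\tau$. By \eqref{Lhyp}, the integrand in the statement is at most
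$$
C\big(1+|\alpha|+|D|/\tau\big)^{\kappa}|D|+C\big(1+|\alpha|+|D|/\tau\big)^{p-1}|D-h|/\tau .
$$
We conclude by H\"older's inequality for the probability measure $\tau^{-1}dt\otimes\mathbb P$. When $\kappa=p$, we use $D\equiv h$ in the first term.
\end{proof}

\begin{prop}\label{Lip}
There is a constant $K$, independent of $\delta$ and $m$, such that $V_m$ is $K$-Lipschitz.
\end{prop}

\begin{proof}
1. We first bound the oscillation. Let $\alpha$ be $1$-optimal from $x$. Let $j\ge0$ be the first integer for which
$$
\E\int_j^{j+1}L(X_t,\alpha_t)\,dt\le e(b+2).
$$
Such an integer exists, since otherwise $J_m(x,\alpha)\ge(b+2)/\delta>b/\delta+1$.

Let a second player start from $y$ and use the zero control until time $j$. On each interval $[i,i+1]$ with $i<j$, this player pays at most $be^{-\delta i}$, which is less than the first player pays. At time $j$ the two positions differ on $\T^d$ by a vector $h$ with $|h|\le\sqrt d$. We apply Lemma \ref{steer} with $\tau=1$, conditionally on the past. The second player joins the first at time $j+1$, at an additional expected cost of at most $C$. Thus $V_m(y)\le V_m(x)+C$.

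2. Now let $\alpha$ be $\eps$-optimal from $x$, with $\eps\le1$. Its loss at time $1$ is at most $1$, while the loss of the zero control is nonnegative. Subtracting, and applying step 1 to $u_1$, we find $\E\int_0^1|\alpha_t|^pdt\le C$. Lemma \ref{steer} with $\tau=1$ and \eqref{Lhyp} now give $V_m(x+h)\le V_m(x)+\eps+C|h|$ for $|h|\le\sqrt d$.
\end{proof}

\begin{cor}\label{energy}
If a strategy $(x,\alpha)$ satisfies $\phi(\tau)\le\tau$ for some $0<\tau\le1$, then $Q=\tau^{-1}\E\int_0^\tau|\alpha_t|^pdt\le C$.
\end{cor}

\begin{proof}
Let $X^0$ be the trajectory of $(x,0)$. The standard stability estimate for the state equation gives
$$
\|X_\tau-X^0_\tau\|_{L^p}\le C\Big\|\int_0^\tau|\alpha_t|dt\Big\|_{L^p}\le C\tau Q^{1/p}.
$$
We subtract the two losses and use that $u_\tau$ is $K$-Lipschitz. This yields $\tau Q\le C\tau+C\tau Q^{1/p}$, and the claim follows as $p>1$.
\end{proof}

\section{Pairs of equilibria}\label{PairSec}
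We now regard equilibria as processes in a compact space. Let $\cZ$ be the set of pairs $z=(w,\mu)$, where $\mu\in\cP$ and $w$ is a $K$-Lipschitz function on $\T^d$ with $w(0)=0$. It is compact for the metric $\|w-w'\|_\infty+W_1(\mu,\mu')$. The functions
$$
a(z,z'):=\la w,\mu-\mu'\ra,\qquad g(z,z'):=a(z,z')+a(z',z)=\la w-w',\mu-\mu'\ra
$$
are bounded and Lipschitz on $\cZ\times\cZ$. The \emph{state} of an equilibrium $m$ is the process $Z_t:=(u_t-u_t(0),m_t)$. We write $\cG_\delta\subset\cZ$ for the set of initial states of all $\delta$-equilibria.

\begin{lem}\label{restart}
Let $m$ be a $\delta$-equilibrium and let $s\ge0$. For almost every $\omega$, the flow $m^{s,\omega}$ is a $\delta$-equilibrium with state $Z_{s+t}(\omega\oplus_s\cdot)$. In particular, $Z_s\in\cG_\delta$ almost surely.
\end{lem}

\begin{proof}
Take $(\xi_n,\alpha_n)$ as in Definition \ref{eqdef}, with losses $\phi_n$, and freeze $B=\omega$ on $[0,s]$. The pair $(U,\beta|_{[0,s]})$ can be realized as a function of a single uniform variable. So for almost every $\omega$, the continuation after time $s$ is a strategy whose flow is $(m^n)^{s,\omega}$. Its cost against $m^{s,\omega}$, minus $\la u_s,m^n_s\ra$, is nonnegative. The mean of this difference over $\omega$ is
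$$
e^{\delta s}\big(J_m(\xi_n,\alpha_n)-\E u_0(\xi_n)-\phi_n(s)\big),
$$
which tends to $0$. Along a subsequence, both limits in Definition \ref{eqdef} therefore hold for $m^{s,\omega}$, for almost every $\omega$. The formula for the state follows from $(m^{s,\omega})^{t,\omega'}=m^{s+t,\,\omega\oplus_s\omega'}$.
\end{proof}

The next lemma is the computation of Lasry and Lions \cite{LL}, carried out on paths and with two discount rates.

\begin{lem}\label{LLlem}
Let $m$ be a $\delta$-equilibrium and $m'$ a $\delta'$-equilibrium, with states $Z$ and $Z'$. Let $(\xi_n,\alpha_n)$ approximate $m$ as in Definition \ref{eqdef}, and let $\phi_n'$ be its loss in the problem with flow $m'$ and rate $\delta'$. For every $t\ge0$,
\begin{align}\label{LL}
&\limsup_{n\to\infty}\phi_n'(t)+\E\int_0^t\la F(\cdot,m_s)-F(\cdot,m'_s),m_s-m'_s\ra\,ds\nonumber\\
&\qquad\le g(Z_0,Z_0')-\E g(Z_t,Z'_t)+\E\int_0^t\big(\delta\,a(Z_s,Z_s')+\delta'a(Z_s',Z_s)\big)ds .
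\end{align}
\end{lem}

\begin{proof}
Only the controls on $[0,t]$ enter. We may set them to zero afterwards, so that they are admissible for both rates. For a strategy with loss $\phi$ in the problem $(m,\delta)$, put
$$
\mathcal E:=\E\left[\int_0^t\big(L(X_s,\alpha_s)+F(X_s,m_s)-\delta u_s(X_s)\big)ds+u_t(X_t)-u_0(X_0)\right].
$$
Fubini's theorem gives $\mathcal E=e^{\delta t}\phi(t)-\delta\int_0^te^{\delta s}\phi(s)ds$. By Lemma \ref{DPP},
$$
0\le\phi(t)\le\mathcal E\le e^{\delta t}\phi(t).
$$

Define $\mathcal E'$ in the same way for $(m',\delta')$, and let $(\xi_n',\alpha_n')$ approximate $m'$. Then $\mathcal E(\xi_n,\alpha_n)\to0$ and $\mathcal E'(\xi'_n,\alpha'_n)\to0$. In the sum
$$
\mathcal E'(\xi_n,\alpha_n)+\mathcal E(\xi_n',\alpha_n')-\mathcal E(\xi_n,\alpha_n)-\mathcal E'(\xi_n',\alpha_n')
$$
the terms containing $L$ cancel. After conditioning on $B$, the remaining terms are linear in the flows of the two strategies. The sum therefore converges to the right side of \eqref{LL} minus the integral on its left side. Since $\mathcal E'(\xi_n,\alpha_n)\ge\phi_n'(t)$ and $\mathcal E(\xi_n',\alpha_n')\ge0$, the claim follows.
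\end{proof}

We will also start equilibria at later times. Let $Z^1,\dots,Z^r$ be states of $\delta$-equilibria, and let $i\in\{1,\dots,r\}$ be a measurable function of $B|_{[0,j]}$. We call
$$
Y_t:=Z^i_{t-j}(B_{j+\cdot}-B_j),\qquad t\ge j,
$$
a $\delta$-equilibrium \emph{launched at time $j$}. Conditioning on $B|_{[0,s]}$ and applying the last two lemmas, together with \eqref{mono}, gives the following.

\begin{cor}\label{pairCor}
Let $Y$ be a $\delta$-equilibrium and $Y'$ a $\delta'$-equilibrium, both launched no later than time $s$. For each $t\ge s$, we have $Y_t\in\cG_\delta$ and $Y_t'\in\cG_{\delta'}$ almost surely, and
\begin{equation}\label{pair}
\E g(Y_t,Y_t')\le\E g(Y_s,Y'_s)+\E\int_s^t\big(\delta\,a(Y_r,Y_r')+\delta'a(Y_r',Y_r)\big)dr .
\end{equation}
\end{cor}

\section{The vanishing discount limit}\label{LimitSec}
We first prove Theorem \ref{crossThm}. The only facts about the game that we use are Corollary \ref{pairCor} and the compactness of $\cZ$. We also need Hilbert's inequality \cite[\S8.12]{HLP}: for finitely many vectors $\Phi_n,\Psi_k$ in a real Hilbert space, indexed by integers,
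\begin{equation}\label{Hilbert}
\Big|\sum_{n\ne k}\frac{(\Phi_n,\Psi_k)}{k-n}\Big|\le\pi\Big(\sum_n\|\Phi_n\|^2\Big)^{1/2}\Big(\sum_k\|\Psi_k\|^2\Big)^{1/2}.
\end{equation}
The vector case follows from the scalar case by expanding in an orthonormal basis.

\begin{proof} (of Theorem \ref{crossThm})
1. \emph{Scales.} Suppose the theorem is false. The nonempty closed subsets of $\cZ$ form a compact space for the Hausdorff distance. So there are $\delta_n,\delta_n'\to0$ such that the closures of $\cG_{\delta_n}$ and $\cG_{\delta_n'}$ converge to compact sets $\Lambda$ and $\Lambda'$ with
$$
c:=\min_{\Lambda\times\Lambda'}g<0 .
$$
Choose $\eps_n\to0$ larger than $\delta_n$, $\delta_n'$ and both Hausdorff distances. Discarding finitely many terms, we assume $\eps_n\le1$. Put $T_n:=\lceil\sqrt{\eps_n}/\delta_n\rceil$ and $T_n':=\lceil\sqrt{\eps_n}/\delta_n'\rceil$. These integers tend to infinity, and
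\begin{equation}\label{scale1}
\sqrt{\eps_n}\le\delta_nT_n\le2\sqrt{\eps_n},\qquad \sqrt{\eps_n}\le\delta_n'T_n'\le2\sqrt{\eps_n}.
\end{equation}
After passing to a subsequence, we may also assume
\begin{equation}\label{scale2}
\sqrt{\eps_k}\le\eps_n,\qquad \max\{T_n,T_n'\}\le\eps_n\min\{T_k,T_k'\}\qquad\text{for }n<k .
\end{equation}

Fix an integer $M\ge2$. From now on, $n$ and $k$ range over $\{M+1,\dots,2M\}$. Choose an integer $S$, and then an index $N>2M$, so large that
$$
\max_n\max\{T_n,T_n'\}\le\eps_{2M}S,\qquad(\delta_N+\delta_N')S\le\eps_{2M}.
$$
In the rest of the proof, $C$ depends only on the bound and the Lipschitz constant of $a$.

2. \emph{A reference pair and its copies.} Let $R$ be the state of a $\delta_N$-equilibrium and $R'$ that of a $\delta_N'$-equilibrium. We choose them so that $R_0$ and $R_0'$ lie within $\eps_N$ of points of $\Lambda$ and $\Lambda'$ at which $g=c$. By \eqref{pair},
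\begin{equation}\label{ref}
\E g(R_t,R_t')\le c+C\eps_{2M},\qquad0\le t\le2S .
\end{equation}
Moreover, $R_t$ is almost surely within $\eps_N$ of $\Lambda$, and $R'_t$ is almost surely within $\eps_N$ of $\Lambda'$.

For each $n$, fix finitely many $\delta_n$-equilibria such that every point of $\Lambda$ is within $2\eps_n$ of one of their initial states. At each integer time $j\ge0$, launch the one whose initial state is closest to $R_j$, breaking ties by index. Call the resulting process $Y^{n,j}$. In the same way, launch a $\delta_k'$-equilibrium $Y'^{k,l}$ near $R_l'$ at each integer time $l\ge0$. Almost surely,
\begin{equation}\label{near}
\operatorname{dist}(Y^{n,j}_j,R_j)\le3\eps_n,\qquad\operatorname{dist}(Y'^{k,l}_l,R'_l)\le3\eps_k .
\end{equation}
We will follow these processes on the intervals $I_{n,j}:=[j,j+T_n)$ and $I'_{k,l}:=[l,l+T_k')$.

3. \emph{A short interval inside a long one.} Write $Y=Y^{n,j}$ and $Y'=Y'^{k,l}$. Suppose that $n<k$ and $I_{n,j}\subset I'_{k,l}\cap[0,2S)$. We use \eqref{near}, then \eqref{pair} for $R$ and $Y'$ on $[l,j]$, and finally \eqref{scale1}--\eqref{near}:
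\begin{align}\label{start}
\E g(Y_j,Y_j')&\le\E g(R_j,Y_j')+C\eps_n\nonumber\\
&\le\E g(R_l,Y_l')+C(\delta_NS+\delta_k'T_k')+C\eps_n\nonumber\\
&\le c+C\eps_n .
\end{align}
At time $j+T_n$, the states $Y$ and $Y'$ are within $\eps_n$ of $\Lambda$ and $\Lambda'$. The definition of $c$ then gives $g(Y_{j+T_n},Y'_{j+T_n})\ge c-C\eps_n$. Also $\delta_k'T_n\le2\eps_n$. So \eqref{pair} on $[j,j+T_n]$ implies
$$
\delta_n\,\E\int_{I_{n,j}}a(Y_s,Y_s')\,ds\ge-C\eps_n .
$$
Dividing by $\delta_nT_n\ge\sqrt{\eps_n}$, we obtain
\begin{equation}\label{lower}
\frac1{T_n}\E\int_{I_{n,j}}a(Y_s,Y_s')\,ds\ge-C\sqrt{\eps_n}.
\end{equation}
In addition, \eqref{pair} and \eqref{start} give $\E g(Y_s,Y_s')\le c+C\sqrt{\eps_n}$ for $s\in I_{n,j}$.

Now suppose instead that $k<n$ and $I'_{k,l}\subset I_{n,j}\cap[0,2S)$. The same argument applies with the two families exchanged. Over $I'_{k,l}$, the average of $\E a(Y_s',Y_s)$ is at least $-C\sqrt{\eps_k}$, and the average of $\E g(Y_s,Y_s')$ is at most $c+C\sqrt{\eps_k}$. Since $a(z,z')=g(z,z')-a(z',z)$,
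\begin{equation}\label{upper}
\frac1{T_k'}\E\int_{I'_{k,l}}a(Y_s,Y_s')\,ds\le c+C\sqrt{\eps_k}.
\end{equation}

4. \emph{Averaging over launch times.} Each $s\in[S,2S)$ lies in exactly $T_n$ of the intervals $I_{n,j}$ and in exactly $T_k'$ of the intervals $I'_{k,l}$. Define
$$
A_{nk}:=\frac1S\int_S^{2S}\frac1{T_nT_k'}\sum_{j:\,s\in I_{n,j}}\ \sum_{l:\,s\in I'_{k,l}}\E\,a(Y^{n,j}_s,Y'^{k,l}_s)\,ds .
$$
This is an average over triples $(s,j,l)$, with total weight one.

Let $n<k$. If $I_{n,j}\not\subset I'_{k,l}\cap[S,2S)$, then $s$ is within $T_n$ of an endpoint of $I'_{k,l}$ or of $[S,2S)$. Such triples have weight at most $2T_n/T_k'+2T_n/S\le4\eps_n$. For every other pair $(j,l)$, the variable $s$ runs over all of $I_{n,j}$, so \eqref{lower} applies. When $k<n$ we argue in the same way with \eqref{upper}. As a result,
\begin{equation}\label{ladder}
A_{nk}\ge-C\sqrt{\eps_M}\quad\text{and}\quad A_{kn}\le c+C\sqrt{\eps_M}\qquad\text{whenever }n<k .
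\end{equation}

5. \emph{Contradiction.} By the Stone-Weierstrass theorem, there are an integer $r$ and continuous maps $f,f':\cZ\to\R^r$ such that
$$
|a(z,z')-f(z)\cdot f'(z')|\le|c|/4,\qquad z,z'\in\cZ .
$$
These maps do not depend on $M$. In the space of $\R^r$-valued functions that are square integrable for $S^{-1}ds|_{[S,2S)}\otimes\mathbb P$, consider
$$
\Phi_n(s):=\frac1{T_n}\sum_{j:\,s\in I_{n,j}}f(Y^{n,j}_s),\qquad\Psi_k(s):=\frac1{T'_k}\sum_{l:\,s\in I'_{k,l}}f'(Y'^{k,l}_s).
$$
Their norms are at most $\|f\|_\infty$ and $\|f'\|_\infty$, and $|A_{nk}-(\Phi_n,\Psi_k)|\le|c|/4$. If $M$ is large, \eqref{ladder} gives
$$
(\Phi_n,\Psi_k)-(\Phi_k,\Psi_n)\ge|c|/4,\qquad n<k .
$$
Now $\sum_{n<k}(k-n)^{-1}=\sum_{i=1}^{M-1}(M-i)/i\ge M(\log M-1)$. Hence \eqref{Hilbert} implies
$$
\frac{|c|}4M(\log M-1)\le\pi M\|f\|_\infty\|f'\|_\infty ,
$$
which is false for large $M$.
\end{proof}

We can now deduce our main result.

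\begin{proof} (of Theorem \ref{mainThm})
1. Let $m$ be a $\delta$-equilibrium and $m'$ a $\delta'$-equilibrium, both starting from $\mu$. Then $g(Z_0,Z_0')=0$. For fixed $t$, Lemma \ref{restart} and Theorem \ref{crossThm} give $\E g(Z_t,Z_t')\ge-o(1)$ as $\delta,\delta'\to0$. The last integral in \eqref{LL} is at most $Ct(\delta+\delta')$. So both of the nonnegative terms on the left side of \eqref{LL} tend to zero, uniformly over the choice of equilibria.

Suppose $F$ is strictly monotone. By compactness, the left side of \eqref{mono} has a positive lower bound on $\{W_1(\mu,\mu')\ge r\}$ for each $r>0$. It follows that $\E\int_0^tW_1(m_s,m_s')\,ds\to0$. Since $\cP$ is complete, this Cauchy property proves (i).

2. We turn to (ii). Let $w$ and $w'$ be uniform limits of normalized value functions of equilibria starting from $\mu$, along sequences $\delta_n\to0$ and $\delta_n'\to0$. By step 1, we can choose for each $n$ a single strategy whose losses at time $1$ in \emph{both} problems tend to zero, and whose initial law tends to $\mu$.

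Fix $x\in\operatorname{supp}\mu$. Each loss is the average over $U$ of the nonnegative losses obtained by freezing $U$. Every ball around $x$ has probability bounded away from zero for large $n$. By a diagonal argument, we may freeze $U$ to obtain strategies $(x_n,\alpha_n)$ with $x_n\to x$ whose two losses at time $1$ still tend to zero. Let $X^n$ be their trajectories.

Fix $\tau\in(0,1]$ and $|h|\le\tau$. For large $n$, Corollary \ref{energy} gives $\E\int_0^\tau|\alpha_n|^pdt\le C\tau$. The strategy $(x_n+h,\alpha_n^h)$ of Lemma \ref{steer} has nonnegative loss, and its position at time $\tau$ is $X^n_\tau$. Subtracting the losses at time $\tau$ in the first problem yields
$$
w(x+h)-w(x)\le\E\int_0^\tau\big(L(X^n,\alpha_n-h/\tau)-L(X^n,\alpha_n)\big)dt+C\sqrt\tau\,|h|+o(1)
$$
as $n\to\infty$. Here we replaced $e^{-\delta_nt}$ by $1$ at a cost of $o(1)$. The second problem gives the same inequality for $w'$, with $-h$ in place of $h$.

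There is a modulus of continuity $\varrho$ such that
$$
|L(y,v+k)+L(y,v-k)-2L(y,v)|\le|k|\,\varrho(|k|)(1+|v|^p),\qquad|k|\le1 .
$$
This follows from the continuity of $\nabla_vL$ for bounded $v$, and from \eqref{Lhyp} for large $v$. We add the two inequalities and send $n\to\infty$ to find
$$
w(x+h)-w(x)+w'(x-h)-w'(x)\le C|h|\big(\varrho(|h|/\tau)+\sqrt\tau\big).
$$
If $w$ and $w'$ are both differentiable at $x$, we let $h\to0$ and then $\tau\to0$, and obtain $\nabla w(x)=\nabla w'(x)$. By Rademacher's theorem, the Lipschitz function $w-w'$ is constant on each connected open subset of $\operatorname{supp}\mu$. Together with Proposition \ref{Lip} and the Arzel\`a-Ascoli theorem, this proves (ii).

3. Let $\Lambda_*\subset\cZ$ be the set of all limits of sequences $z_n\in\cG_{\delta_n}$ with $\delta_n\to0$. It is compact, and $g\ge0$ on $\Lambda_*\times\Lambda_*$ by Theorem \ref{crossThm}. Its fibers $\Lambda_*(\mu):=\{w:(w,\mu)\in\Lambda_*\}$ are nonempty by Proposition \ref{exist}, and they depend upper semicontinuously on $\mu$. Fort's theorem \cite{Fort} states that an upper semicontinuous map from a complete metric space to the nonempty compact subsets of a metric space is lower semicontinuous at each point of a residual set. Let $\mu$ be such a point.

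Take $w,w'\in\Lambda_*(\mu)$ and $\nu\in\cP$, and put $\mu_r:=(1-r)\mu+r\nu$. There are $w_r\in\Lambda_*(\mu_r)$ with $w_r\to w$ as $r\to0^+$. Since
$$
0\le g\big((w_r,\mu_r),(w',\mu)\big)=r\la w_r-w',\nu-\mu\ra ,
$$
we get $\la w-w',\nu-\mu\ra\ge0$. Exchanging $w$ and $w'$ gives equality. Letting $\nu$ range over Dirac masses shows that $w-w'$ is constant, and hence zero. Thus $\Lambda_*(\mu)$ is a single point, which proves (iii).
\end{proof}

\section{Examples}\label{ExSec}
The two examples below prove Proposition \ref{sharp}. There are no Brownian motions here, so flows are deterministic. Each equilibrium then has the form $m_t=e(t)_\#\eta$ with $\eta$ concentrated on minimizing paths. Indeed, the laws of the approximating trajectories are tight because their discounted actions are bounded, as in \cite{HK}. Since $L$ is convex in $v$ in these examples, any limit $\eta$ has mean cost at most $\la V_m,m_0\ra$ by lower semicontinuity.

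\begin{ex}
On $\T^2$, set $\rho(x):=1/|\sin\pi x_1|$ and
$$
\psi:=4^{-\rho}+2^{-\rho}\sin^2(\pi\rho)\sin^2\big(\pi(x_2-\rho/2)\big),
$$
with $\psi=0$ on $\{x_1=0\}$. This function is smooth. It equals $4^{-\rho}$ on the circles where $\rho$ is an integer and on the spirals $x_2=\rho/2$. Let $\mu$ be Lebesgue measure, $L=|v|^2/2$, and
$$
F(x,m):=\psi(x)^2+(1+\psi(x))\la\psi,m\ra .
$$
This coupling is the derivative of the convex functional $\la\psi^2-\psi-1,m\ra+\frac12\la1+\psi,m\ra^2$.

Write $q(t):=\la\psi,m^\delta_t\ra$ and $I_\delta:=\int_0^\infty e^{-\delta t}q\,dt$. Then $u^\delta-I_\delta$ is the value for the \emph{reduced} running cost $\frac12|v|^2+\psi^2+q\psi$. This value vanishes on $\{x_1=0\}$, so it lies between $0$ and $C$ by Proposition \ref{Lip}. Integrating against $\eta$ gives $\int_0^\infty e^{-\delta t}q^2dt\le C$. Hence $I_\delta\le C\delta^{-1/2}$ and $\delta u^\delta\to0$.

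It remains to show $I_\delta\to\infty$. Suppose instead that $I_\delta$ is bounded along a sequence $\delta\to0$; the constants below may depend on that bound. Let $k\ge2$ be an integer. A player on $\{\rho=k\}$ at a time $t\le1/\delta$ can move at speed $\psi$, first along the circle and then along a spiral with $\rho$ increasing. The reduced cost of doing so, discounted from time $t$, is at most $C4^{-k}+eI_\delta4^{-k}\le C4^{-k}$.

Let $k_0$ be large, and let $\gamma$ be a minimizing path with $\rho(\gamma(0))<k_0$. For $k\ge k_0$, let $t_k$ be the first time at which $\rho(\gamma)=k$. Before that time $\psi(\gamma)\ge4^{-k}$, so $\min\{t_k,1/\delta\}\le C16^k$. Thus the number of $k\ge k_0$ with $t_{k+2}\le1/\delta$ tends to infinity as $\delta\to0$, uniformly in $\gamma$. For each such $k$, the previous paragraph gives
\begin{equation}\label{stage}
\int_{t_k}^{t_{k+2}}\Big(\tfrac12|\dot\gamma|^2+\psi(\gamma)^2\Big)dt\le C4^{-k}.
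\end{equation}

Between $t_k$ and $t_{k+1}$, the path crosses a band $k+0.4\le\rho\le k+0.6$, whose width is at least $k^{-2}/C$. Suppose $\operatorname{dist}(x_2-\rho/2,\mathbb Z)\ge0.1$ throughout the crossing. Then $\psi\ge2^{-k}/C$ there, and the integral in \eqref{stage} is at least $\int\psi|\dot\gamma|\,dt\ge k^{-2}2^{-k}/C$. This is impossible if $k_0$ is large. So at some time $s_k\in(t_k,t_{k+1})$, the coordinate $x_2$ is within $0.15$ of $k/2+1/4$ modulo $1$. The same argument provides $s_{k+1}$.

The path therefore travels a distance of at least $0.2$ during $[s_k,s_{k+1}]$. By \eqref{stage} and the Cauchy-Schwarz inequality, $s_{k+1}-s_k\ge4^k/C$. On this interval $\psi(\gamma)\ge4^{-k-2}$, so
$$
\int_{s_k}^{s_{k+1}}e^{-\delta t}\psi(\gamma)\,dt\ge1/C .
$$
We sum over $k$ and integrate over the paths that start in $\{\rho<k_0\}$. This gives $I_\delta\to\infty$, a contradiction.
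\end{ex}

\begin{ex}
On $\T^1$, choose smooth functions $\zeta$ and $\psi$ that vanish outside $(0,1/3)$ and satisfy
$$
\zeta(x)=-x^2e^{-1/x},\qquad\psi(x)=e^{-1/x}\cos(1/x),\qquad0<x\le1/4 .
$$
Let $\chi$ be smooth, supported in $(1/2,1)$, and equal to $1$ near $3/4$. Set
$$
L(x,v):=\tfrac12|v-\zeta(x)|^2,\qquad F(x,m):=2\chi'(x)^2+\chi(x)\la\psi,m\ra-\psi(x)\la\chi,m\ra .
$$
Then \eqref{mono} holds with equality. Let $\mu$ have a smooth density supported in $(0,1/4)$, and let $m_t$ be its image under the flow of $\dot x=\zeta(x)$. We claim that $m$ is a $\delta$-equilibrium for every $\delta$.

Along this flow, $e^{1/x}$ increases at unit rate. Hence $\la\chi,m_t\ra=0$ and $\la\psi,m_t\ra=A'(t)$, where
$$
A(t):=\int\sin\big(\log(e^{1/x}+t)\big)\,d\mu(x).
$$
The function $D(t):=\int_t^\infty e^{-\delta s}A'(s)\,ds$ satisfies $|D(t)|\le2e^{-\delta t}$. For any admissible path,
$$
\int_0^\infty e^{-\delta t}A'(t)\chi(\gamma)\,dt=D(0)\chi(\gamma(0))+\int_0^\infty D(t)\chi'(\gamma)\dot\gamma\,dt .
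$$
Wherever $\chi'\ne0$ we have $\zeta=0$, and so $L+2\chi'^2\ge2|\chi'v|$. Thus every path costs at least $D(0)\chi(\gamma(0))$. Equality holds for the flow lines that start in $\operatorname{supp}\mu$, which proves the claim. Equality also holds for the constant paths at $0$ and at $3/4$. Consequently,
$$
u^\delta(3/4)-u^\delta(0)=D(0)=-A(0)+\int_0^\infty e^{-s}A(s/\delta)\,ds=-A(0)+\operatorname{Im}\big(\delta^{-i}\,\Gamma(1+i)\big)+o(1)
$$
by dominated convergence. As $\Gamma(1+i)\ne0$, this has no limit as $\delta\to0$.
\end{ex}

\appendix
\section{Existence of equilibria}
We use Minty's method, which was applied to stationary mean field games in \cite{FG}. As in section \ref{PropSec}, we normalize so that $L\ge|v|^p/C$ and $F\ge0$.

\begin{prop}\label{exist}
For each $\delta\in(0,1]$ and $\mu\in\cP$, there is a $\delta$-equilibrium with $m_0=\mu$.
\end{prop}

\begin{proof}
Embed $\cP$ in $\ell^2$ by $\nu\mapsto(2^{-i}\la f_i,\nu\ra)_i$, where $\{f_i\}$ is dense in the unit ball of $C(\T^d)$. This is an affine homeomorphism onto a compact convex set. Flows then belong to the Hilbert space $\mathcal H$ of $\ell^2$-valued processes that are progressively measurable for $B$ and square integrable for $e^{-\delta t}dt\otimes\mathbb P$.

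To each strategy with initial law $\mu$, associate its flow and the number $\theta=\E\int_0^\infty e^{-\delta t}L\,dt$. Let $\cC\subset\mathcal H\times\R$ be the closure of the set of such pairs with $\theta\le b/\delta+1$. This set is nonempty and bounded. It is convex, since $U$ can be used to mix two strategies. So it is weakly compact.

For $y=(m,\theta)$ and $y'=(m',\theta')$ in $\cC$, put
$$
P(y,y'):=\theta'+\E\int_0^\infty e^{-\delta t}\la F(\cdot,m_t),m_t'\ra\,dt .
$$
This function is norm continuous and affine in $y'$. By \eqref{mono},
\begin{equation}\label{Pmono}
P(y',y)-P(y',y')\le P(y,y)-P(y,y').
\end{equation}
The sets $\cC(y'):=\{y\in\cC:P(y',y)\le P(y',y')\}$ are closed and convex. On the convex hull of finitely many points $y_i'$, Kakutani's theorem provides a point $y$ that minimizes $P(y,\cdot)$ over that hull. By \eqref{Pmono}, this point lies in every $\cC(y_i')$. Weak compactness now gives a point $y=(m,\theta)$ in all the sets $\cC(y')$. Taking $y'=y+r(y''-y)$ and letting $r\to0^+$, we find $P(y,y)\le P(y,y'')$ for all $y''\in\cC$.

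Every strategy with initial law $\mu$ and $J_m\le b/\delta+1$ defines a point of $\cC$. So \eqref{linear} gives $P(y,y)\le\la V_m,\mu\ra$. Choose strategies $(\xi_n,\alpha_n)$ whose pairs $y_n=(m^n,\theta_n)$ converge to $y$. Then $J_m(\xi_n,\alpha_n)=P(y,y_n)\to P(y,y)$. By \eqref{linear} again, this limit equals $\la V_m,\mu\ra$.

Finally, the controls $\alpha_n$ are bounded in $L^p$ on bounded time intervals, and the volatilities are bounded. So on each interval $[0,T]$, the expected moduli of continuity of the trajectories tend to zero uniformly in $n$. The same is then true of the flows $m^n$. As these converge in $\mathcal H$, they are Cauchy for $\E\sup_{t\le T}W_1$. Thus $m$ has a continuous version, and this version satisfies Definition \ref{eqdef}.
\end{proof}

\end{document}
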